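# Traps in quantum control landscapes: a counterexample and a generic large-time theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trap-free conjecture of quantum control predicts that, for a controllable $n$-level system and a long enough time horizon, every locally optimal field is globally optimal. We settle it for systems driven by one unconstrained real field. It fails in every dimension $n\ge3$: one explicit controllable system has traps for all large horizons. It holds generically in every dimension: for an open set of full measure of Hermitian, or of real symmetric, Hamiltonians, the end-point map is open at every control once the horizon exceeds a threshold depending only on the Hamiltonians.

The positive result extends to arbitrary reference trajectories a mechanism of Beauchard, Marbach and Perrin: the Fourier symbol of the second-order term changes sign across a pole. The counterexample comes from a cancellation of the residues at these poles.

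**MSC classes:** 81Q93, 93B05, 49K15

## 1 Introduction

We study the propagator of an $n$-level quantum system driven by one real field:
$$i\dot U(t)=\big(H_0+u(t)H_1\big)U(t),\qquad t\in(0,T),\qquad U(0)=I.\tag{1.1}$$
The Hermitian matrices $H_0$ (free Hamiltonian) and $H_1$ (dipole moment) are given, and $u$ is the control. In practice, $u$ is found by a local search that tries to maximize $F(U(T))$, where $F$ is one of
$$F_{\rho,O}(U)=\operatorname{tr}(U\rho U^*O),\qquad F_W(U)=n^{-2}|\operatorname{tr}(W^*U)|^2.\tag{1.2}$$
Here $\rho$ and $O$ are Hermitian and $W$ is unitary. The first family contains transition probabilities and expectations of observables. The second measures the fidelity of a quantum gate.

To explain why such searches succeed, Rabitz, Hsieh and Rosenthal [14] argued that all local maxima are global. The resulting *trap-free conjecture* asserts that this is so whenever the system is controllable, the control is unconstrained and $T$ is large enough.

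### 1.1 Notations and controllability

The functions (1.2) ignore global phases, so we take $H_0$ and $H_1$ traceless. Set $G=SU(n)$, $\mathfrak g=\mathfrak{su}(n)$, $d=n^2-1$, and
$$A=-iH_0,\qquad B=-iH_1,\qquad C=[B,A].$$
We identify the pairs $(H_0,H_1)$ and $(A,B)$. The bilinear form $\langle X,Y\rangle=-\operatorname{tr}(XY)$ is invariant under conjugation. On $\mathfrak g$, it is the scalar product of the Frobenius norm $|\cdot|$. We write $\omega_\mu(X,Y)=\langle\mu,[X,Y]\rangle$, so that $|\omega_\mu(X,Y)|\le2|\mu||X||Y|$. Matrix units are denoted $e_{jk}$, and "h.c." stands for the adjoint of all preceding terms.

All controls are real. The *end-point map* is $E_T:L^1(0,T)\to G$, $u\mapsto U(T)$. For $v\in L^1(0,T)$, set
$$v_1(t)=\int_0^tv,\qquad N_T(v)=\|v_1\|_{L^2}+|v_1(T)|.\tag{1.3}$$
The system is *controllable* when $A$ and $B$ generate the Lie algebra $\mathfrak g$. Since $G$ is compact and semisimple, one then has $E_T(L^\infty)=G$ for all large $T$, by Jurdjevic and Sussmann [11].

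### 1.2 Main results

**Definition 1.1.** Let $p\in[1,\infty]$ and $F:G\to\mathbb R$. A *trap* is a local maximizer of $F\circ E_T$ in $L^p(0,T)$ which is not a global maximizer.

For $n\ge3$, consider the pair
$$H_0=\operatorname{diag}(1,0,-1,4,5,\dots,n)-hI,\qquad H_1=e_{12}+e_{23}+ie_{13}+\sum_{k=4}^ne_{1k}+\text{h.c.},\tag{1.4}$$
where $h$ makes $H_0$ traceless. Throughout, $\mathcal H$ denotes either the space of traceless Hermitian matrices or the space of traceless real symmetric matrices. Our results hold for both choices.

**Theorem 1.2.** *Let $p\in[1,\infty]$.*

1. *Let $n\ge3$. The pair (1.4) is controllable and, for every large enough $T$, there is $W\in G$ such that $F_W$ has a trap.*
2. *Let $n\ge2$. There is an open set $\mathcal O\subset\mathcal H^2$ of full Lebesgue measure with the following property. For each pair in $\mathcal O$, there is $T_*>0$ such that, for $T\ge T_*$, none of the functions (1.2) has a trap.*

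Each item follows from a quantitative statement on the end-point map. Given a reference control $u$, we write
$$\xi(v)=\log\big(E_T(u)^{-1}E_T(u+v)\big)\in\mathfrak g$$
whenever the argument is close to $I$.

**Theorem 1.3.** *Consider the pair (1.4) and let $T>0$. There exist a smooth control $u$, a matrix $\mu\in\mathfrak g$ and $M,\delta>0$ such that, for all $v\in L^1(0,T)$ with $\|v_1\|_{L^\infty}\le\delta$,*
$$\langle\mu,\xi(v)\rangle\le-N_T(v)^2+M|\xi(v)|^2.\tag{1.5}$$

**Theorem 1.4.** *Let $n\ge2$. There is an open set $\mathcal O\subset\mathcal H^2$ of full measure, made of controllable pairs, such that each pair in $\mathcal O$ admits $T_*>0$ with the following property.*

*Let $T\ge T_*$ and $u\in L^1(0,T)$. There exist a finite-dimensional space $\mathcal V\subset C_c^\infty(0,T)$ and $M,\delta>0$ such that every $W\in G$ with $|W-E_T(u)|\le\delta$ can be written*
$$W=E_T(u+v),\qquad v\in\mathcal V,\qquad\|v\|_{L^\infty}\le M|W-E_T(u)|^{1/2}.\tag{1.6}$$

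**Remark 1.5.** The threshold $T_*$ does not depend on $u$, and it is locally uniform on $\mathcal O$. Since $\mathcal V$ is finite-dimensional, any $C^k$ or Sobolev norm may be used in (1.6). Hence the absence of traps does not depend on which of these norms is put on the controls.

### 1.3 Heuristic and comparison with earlier work

#### 1.3.1 Known results on landscapes

On $G$ itself, the functions (1.2) have only global maxima (Lemma A.1). The argument of [14] transfers this fact to the controls at which the differential of $E_T$ is onto. The difficulty lies in the other controls, called singular (see [17]). Genericity does not remove them: for $n\ge3$, every constant control is singular.

For $n=2$, the conjecture was proved by Pechen and Il'in [12]. For $n\ge3$, Pechen and Tannor [13] found suboptimal critical points with a semidefinite Hessian, and Volkov and Pechen [16] found such points with degeneracies of high order. These need not be local maxima. De Fouquieres and Schirmer [8] gave examples of traps, at horizons tied to the chosen Hamiltonian. Russell, Rabitz and Wu [15] argued by transversality that almost all landscapes are trap-free, but their proof was contested by Zhdanov [18].

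To our knowledge, for a single field and $n\ge3$, absence of traps for all objectives had not been proved for any open set of systems. Nor was it known whether a fixed controllable system can have traps at arbitrarily large horizons.

#### 1.3.2 Power-series expansion along a trajectory

Fix $u$, let $U$ solve (1.1), and set
$$a=U^{-1}AU,\qquad b=U^{-1}BU,\qquad c=U^{-1}CU.\tag{1.7}$$
These curves have constant norms and satisfy
$$\dot a=-uc,\qquad\dot b=c,\qquad\dot c=[c,a+ub].\tag{1.8}$$
The solution with control $u+v$ is $UR$, where $\dot R=vbR$ and $R(0)=I$. Therefore
$$\xi(v)=Lv+\tfrac12\mathbf Q(v)+O(\|v\|_{L^1}^3),\tag{1.9}$$
where $Lv=\int_0^Tvb$ and $\mathbf Q(v)=\iint_{s<t}v(t)v(s)[b(t),b(s)]\,ds\,dt$. For $\mu\in\mathfrak g$, set
$$Q_\mu(v)=\langle\mu,\mathbf Q(v)\rangle=\iint_{s<t}K_\mu(t,s)v(t)v(s)\,ds\,dt,\qquad K_\mu(t,s)=\omega_\mu(b(t),b(s)).\tag{1.10}$$

**Definition 1.6.** The pair $(u,\mu)$ is *singular* on an interval if $\mu\in\mathfrak g\setminus\{0\}$ and $\langle\mu,b(t)\rangle=0$ on that interval.

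A *degenerate arc* consists of an open interval $J$, a real-analytic $u$ on $J$, a solution $U:J\to G$ of $\dot U=(A+uB)U$, and $\mu\in\mathfrak g\setminus\{0\}$, such that $\langle\mu,b(t)\rangle=K_\mu(t,s)=0$ for all $s,t\in J$.

#### 1.3.3 Poles of the symbol and the positive result

Take $u=0$, $H_0=\operatorname{diag}(E_j)$ and $\mu=-i\operatorname{diag}(p_j)$. Then $Q_\mu$ is a convolution form:
$$Q_\mu(v)=\frac1\pi\operatorname{pv}\!\int_{\mathbb R}\Theta|\hat v|^2,\qquad\Theta(\theta)=\sum_{j<k}\frac{(p_j-p_k)(E_j-E_k)|(H_1)_{jk}|^2}{(E_j-E_k)^2-\theta^2}.\tag{1.11}$$
Beauchard, Marbach and Perrin [3] analyzed a symbol of this type for a Schrödinger PDE near its ground state (see [2, 6] for earlier Fourier analyses of quadratic terms). The tail $\theta^{-2}$ produces a signed drift of size $\|v_1\|_{L^2}^2$. When this tail vanishes, they obtain both signs by tuning the control slightly above or below a pole, and deduce controllability with a square-root cost.

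We use this idea along every trajectory. A long horizon lets the control approach a pole so closely that the pole dominates the tail. There are three obstacles.

- Along a general trajectory, $K_\mu$ is not a convolution kernel. We select time windows in which the curves (1.7) almost repeat. On these windows, the form is close to a discrete convolution whose symbol is a cotangent.
- Controls may be arbitrarily large. We use the time variable $\int(1+|u|)$, in which the coefficient of the tail stays bounded along singular pairs.
- The residue at the pole might vanish, which leads to degenerate arcs. We show that generic systems have none. The genericity theorems of [4, 5] do not apply, because they perturb within all smooth vector fields, whereas we may only perturb two matrices.

#### 1.3.4 An intuition of the negative result

For the pair (1.4) and $\mu$ proportional to $i(e_{22}-I/n)$, the residues in (1.11) cancel and $\Theta=0$. The leading term in the direction $\mu$ is then cubic. Along a singular control close to $\varepsilon t$, this cubic term induces a quadratic form of size $\varepsilon$. That form keeps a sign on intervals of any length, up to boundary terms.

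#### 1.3.5 Contributions and limits

The new ingredients are the index estimate of Section 2, the example of Section 3, the compactness argument of Section 4.1 and the genericity result of Section 5. The passage from an index bound to openness is taken from [1]. The auxiliary unknown $e^{-u_1B}U$ is Goh's transformation [10]. The proof of (1.5) follows the scheme of [3]: coercivity, control of the boundary terms by the final state, and a cubic remainder estimate.

We do not treat several fields or constrained controls, and we make no claim on the speed of optimization algorithms. The threshold $T_*$ comes from a compactness argument and is not explicit. In the counterexample, the target depends on $T$ and the fidelity at the trap is close to $1$.

### 1.4 Plan of the paper

Section 2 studies the form $Q_\mu$. Section 3 proves the negative result and Section 4 the positive one. The latter relies on the genericity statement of Section 5, and the former on the remainder estimate of Section 6. Two classical facts are recalled in Appendix A.

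## 2 Study of the quadratic form

### 2.1 Expression in terms of the primitive

**Lemma 2.1.** *Let $K$, $\partial_2K$ and $\partial_1\partial_2K$ be continuous on $\{0\le s\le t\le T\}$, with $K(t,t)=0$. For $v\in L^1(0,T)$,*
$$\iint_{s<t}K(t,s)v(t)v(s)=\int_0^T\partial_2K(t,t)v_1(t)^2dt+\iint_{s<t}\partial_1\partial_2K(t,s)v_1(t)v_1(s)-v_1(T)\int_0^T\partial_2K(T,s)v_1(s)\,ds.$$

*Proof.* One has $\int_0^tK(t,s)v(s)\,ds=-\int_0^t\partial_2K(t,s)v_1(s)\,ds$. Multiply by $v(t)$ and integrate by parts in $t$. ∎

By (1.8), the lemma applies to $K_\mu$. With $\ell=\omega_\mu(b,c)$, it gives, for $w\in C_c^\infty(0,T)$,
$$Q_\mu(\dot w)=\int_0^T\ell w^2+\iint_{s<t}\omega_\mu(c(t),c(s))w(t)w(s)\,ds\,dt.\tag{2.1}$$

**Lemma 2.2.** *If $(u,\mu)$ is singular and $|\mu|=1$, then $(1+|u|)|\ell|\le2|C|(|A|+|B|)$ almost everywhere.*

*Proof.* Differentiating $\langle\mu,b\rangle=0$ twice gives $u\ell=\omega_\mu(c,a)$. Hence $|u\ell|\le2|C||A|$. Also $|\ell|\le2|B||C|$. ∎

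### 2.2 Extraction of a pole

**Lemma 2.3.** *For all $M,\delta>0$ and $r\in\mathbb N^*$, there is an integer $N$ with the following property. Let $\mu\in\mathfrak g$ with $|\mu|=1$. Let $X:[0,S]\to\mathfrak g$ be $M$-Lipschitz and $\be ta:[0,S]\to\mathbb R$ be measurable, both bounded by $M$. Assume that $[0,S]$ contains $N$ intervals of length at least $1$, with disjoint interiors, each containing two points $\tau,\tau'$ such that $\omega_\mu(X(\tau),X(\tau'))\ge\delta$. Then the form*
$$q(f)=\int_0^S\beta f^2+\iint_{\tau'<\tau}\omega_\mu(X(\tau),X(\tau'))f(\tau)f(\tau')\,d\tau'\,d\tau$$
*is positive definite on an $r$-dimensional subspace of $L^2(0,S)$, and negative definite on another one.*

*Proof.* Set $h=\min\{1,\delta/(8M^2)\}$ and $M_1=2M/h+4M^2+4M$. Fix an integer $m>2r$ such that
$$\frac\delta4\cot\frac{r\pi}m>M_1.\tag{2.2}$$

***Step 1.*** *Selection of windows.* In each given interval, choose two subintervals of length $h$ containing $\tau$ and $\tau'$ respectively. The averages $X',Y'$ of $X$ over them satisfy $\omega_\mu(X',Y')\ge\delta-4M^2h\ge\delta/2$.

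The pairs $(X',Y')$ lie in a fixed bounded subset of $\mathfrak g^2$. For $N$ large enough, depending only on $M$, $m$ and $d$, the pigeonhole principle provides intervals $I_0<\dots<I_{m-1}$ whose averages satisfy
$$|X_k-X_0|\le1/m,\qquad|Y_k-Y_0|\le1/m.$$
Let $J_k,J_k'\subset I_k$ be the corresponding subintervals, and let $\kappa=\omega_\mu(X_0,Y_0)\ge\delta/2$.

***Step 2.*** *Reduction to a discrete convolution.* For $z=(x_k+iy_k)_k\in\mathbb C^m$, set
$$f_z=h^{-1}\sum_k\big(x_k\mathbf 1_{J_k}+y_k\mathbf 1_{J_k'}\big).$$
The local term of $q(f_z)$ is at most $2Mh^{-1}|z|^2$ in absolute value. The blocks $I_k\times I_k$ contribute at most $4M^2|z|^2$. For $j<k$, the block $I_k\times I_j$ contributes exactly
$$\omega_\mu(x_kX_k+y_kY_k,\;x_jX_j+y_jY_j),$$
which differs from $\kappa\Im(\bar z_kz_j)$ by at most $8Mm^{-1}|z_j||z_k|$. Summing,
$$\Big|q(f_z)-\kappa\sum_{j<k}\Im(\bar z_kz_j)\Big|\le M_1|z|^2.\tag{2.3}$$

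***Step 3.*** *Tuning on either side of the pole.* The sum in (2.3) is the Hermitian form of the matrix $\big(\frac1{2i}\operatorname{sgn}(k-j)\big)_{k,j}$. If $e^{im\theta}=-1$, geometric summation gives
$$\frac1{2i}\sum_{j=0}^{m-1}\operatorname{sgn}(k-j)e^{ij\theta}=-\frac12\cot\Big(\frac\theta2\Big)e^{ik\theta}.$$
Take the frequencies $\theta=(2l-1)\pi/m$ for $1\le l\le r$. On the span of these orthogonal eigenvectors, (2.2) and (2.3) give $q(f_z)<0$ for $z\ne0$. The opposite frequencies give $q(f_z)>0$. In particular, $z\mapsto f_z$ is injective on both spans. ∎

### 2.3 Estimate of the index

For a compact interval $J\subset[0,T]$, define
$$\Delta_J(u,\mu)=\max_{s,t\in J}\;\max\big\{|\omega_\mu(b(t),b(s))|,\;|\omega_\mu(c(t),c(s))|\big\}.$$

**Proposition 2.4.** *For all $M_0,\delta>0$ and $r\in\mathbb N^*$, there is an integer $T_*$ with the following property. Let $|A|,|B|\le M_0$ and $T\ge T_*$. Let $(u,\mu)$ be singular on $[0,T]$ with $|\mu|=1$, and assume that $\Delta_{[k-1,k]}(u,\mu)\ge\delta$ for $1\le k\le T_*$. Then $Q_\mu$ is positive definite on an $r$-dimensional subspace of $C_c^\infty(0,T)$, and negative definite on another one.*

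*Proof.* Use the variable $\tau(t)=\int_0^t(1+|u|)$, and let $S=\tau(T)$. Each $[k-1,k]$ becomes an interval of length at least $1$. By (1.8) and Lemma 2.2, there is $M$, depending only on $M_0$, such that $b$ and $c$ are $M$-Lipschitz in $\tau$, and $b$, $c$ and $(1+|u|)\ell$ are bounded by $M$. Take $N$ from Lemma 2.3 and set $T_*=2N$.

The map $f\mapsto w_f=(1+|u|)\,f\circ\tau$ is an isometry from $L^2(0,S)$ onto $L^2\big(dt/(1+|u|)\big)$. Thus the functions $f$ with $w_f\in C_c^\infty(0,T)$ form a dense subspace. For such $f$:

- with $X=b$ and $\beta=0$, (1.10) gives $q(f)=Q_\mu(w_f)$;
- with $X=c$ and $\beta=(1+|u|)\ell$, (2.1) gives $q(f)=Q_\mu(\dot w_f)$.

For one of these two choices, at least $N$ intervals satisfy the hypothesis of Lemma 2.3. The form $q$ is continuous on $L^2(0,S)$, so the definite subspaces given by that lemma can be perturbed into the dense subspace above. Finally, $w\mapsto\dot w$ is injective on $C_c^\infty(0,T)$. ∎

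## 3 Proof of the negative result

In this section, the pair is (1.4) and $T$ is fixed. Implicit constants may depend on $T$.

**Lemma 3.1.** *The pair (1.4) is controllable.*

*Proof.* The complex Lie algebra generated by $H_0$ and $H_1$ contains the components of $H_1$ in the eigenspaces of $[H_0,\cdot\,]$. It therefore contains $e_{12}+e_{23}$, the $e_{1k}$ with $k\ge3$, and their adjoints. Since $[e_{13},e_{21}+e_{32}]=e_{12}-e_{23}$, it contains $e_{12}$, and likewise $e_{21}$. These matrices generate $\mathfrak{sl}_n(\mathbb C)$. ∎

### 3.1 A family of singular controls

Let $P_0$ be Hermitian and traceless, and let $\mu=-iP_0$. The matrix $P=UP_0U^{-1}$ satisfies
$$\dot P=-i[H_0+uH_1,P],\qquad\operatorname{tr}(PH_1)=\langle\mu,b\rangle.\tag{3.1}$$
Changing $u$ into $u+v$ changes $b$ into $R^{-1}bR$. Hence the derivative of $\operatorname{tr}(P(t)H_1)$ with respect to the control, in the direction $v$, is $\int_0^tK_\mu(t,s)v(s)\,ds$.

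Set
$$P_*=\frac1{2n}I-\frac12e_{22},\qquad Z(\zeta)=\frac{i\zeta}2(e_{12}-e_{23})+\text{h.c.}\quad(\zeta\in\mathbb C).$$
One has $[H_0,P_*]=0$, $-i[H_1,P_*]=Z(1)$ and $-i[H_0,Z(\zeta)]=Z(-i\zeta)$. Thus, for $u=\varepsilon g$, the matrix $P=P_*+\varepsilon Z(\zeta)+\varepsilon^2S$ solves (3.1) when
$$\dot\zeta=-i\zeta+g,\qquad\dot S=-i[H_0+\varepsilon gH_1,S]-ig[H_1,Z(\zeta)].\tag{3.2}$$
Moreover, $\operatorname{tr}(PH_1)=\varepsilon^2Y$ with $Y=\operatorname{tr}(SH_1)$. We fix the initial data
$$\zeta(0)=1,\qquad S(0)=-ie_{12}-\tfrac12e_{13}+\text{h.c.},$$
and set $\mu_\varepsilon=-iP(0)\neq0$.

When $\varepsilon=0$, the entries $S_{1k}$ with $k\ge4$ vanish for every $g$. The quantities $\sigma=S_{12}+S_{23}$ and $\chi=-iS_{13}$ then satisfy
$$\dot\sigma=-i\sigma+ig\bar\zeta,\qquad\dot\chi=-2i\chi+ig\zeta,\qquad Y=2\Re(\sigma+\chi),\tag{3.3}$$
with $\sigma(0)=-i$ and $\chi(0)=i/2$. This follows from the entries
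$$[H_1,Z]_{12}=[H_1,Z]_{23}=-\bar\zeta/2,\qquad[H_1,Z]_{13}=-i\zeta,\qquad[H_1,Z]_{1k}=0\quad(k\ge4).$$

**Proposition 3.2.** *For $|\varepsilon|$ small, there is a control $g_\varepsilon$ on $[0,T]$, smooth in $(\varepsilon,t)$, with $g_0(t)=t$, for which $Y=0$. In particular, $(\varepsilon g_\varepsilon,\mu_\varepsilon)$ is singular on $[0,T]$.*

*Proof.* Let $H_2=i[H_0,H_1]$. From (3.2), $\dot Y=\operatorname{tr}(SH_2)$ and
$$\ddot Y=\operatorname{tr}\big(iS[H_0,H_2]\big)+g\Big(6\Re\zeta+\varepsilon\operatorname{tr}\big(iS[H_1,H_2]\big)\Big).$$
The initial data give $Y(0)=\dot Y(0)=0$. Where the coefficient of $g$ does not vanish, the equation $\ddot Y=0$ defines $g$ as a smooth function of $(\varepsilon,\zeta,S)$. Substituting it in (3.2) gives an autonomous differential equation.

For $\varepsilon=0$ and $g(t)=t$, the solution satisfies
$$\zeta=1-it,\qquad\sigma=-t-i(1-t^2),\qquad\chi=t+\tfrac i2(1-t^2).$$
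Thus $Y=0$ and $\Re\zeta=1$, so this solves the autonomous equation on all of $[0,T]$. Smooth dependence on $\varepsilon$ concludes the proof. ∎

### 3.2 Coercivity of the quadratic form

**Proposition 3.3.** *There are $\gamma,M>0$ such that, for $\varepsilon>0$ small enough and the reference control $u=\varepsilon g_\varepsilon$,*
$$\varepsilon^{-1}Q_{\mu_\varepsilon}(v)\le-\gamma N_T(v)^2+M|Lv|^2\qquad\text{for all }v\in L^1(0,T).$$

*Proof.* ***Step 1.*** *The limiting form.* Linearize the open-loop map $g\mapsto Y$ of (3.2) at $g_\varepsilon$. Its derivative is a Volterra operator whose kernel $k_\varepsilon(t,s)$ is smooth in $(\varepsilon,t,s)$. By the observation following (3.1), $K_{\mu_\varepsilon}=\varepsilon k_\varepsilon$. In particular, $k_\varepsilon(t,t)=0$. Let $Q^0$ be the form with kernel $k_0$. Lemma 2.1, applied to $k_\varepsilon-k_0$, gives
$$|\varepsilon^{-1}Q_{\mu_\varepsilon}(v)-Q^0(v)|\lesssim\varepsilon N_T(v)^2.\tag{3.4}$$
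Let $L^0$ be the map $L$ for the zero control. Since $Lv=v_1(T)b(T)-\int_0^Tv_1c$,
$$|Lv-L^0v|\lesssim\varepsilon N_T(v).\tag{3.5}$$

***Step 2.*** *Computation of $Q^0$.* Let $z,\sigma',\chi'$ be the derivatives of $\zeta,\sigma,\chi$ in the direction $v$, at $\varepsilon=0$ and $g(t)=t$. They vanish at $t=0$ and satisfy
$$\dot z=-iz+v,\qquad\dot\sigma'=-i\sigma'+i(v\bar\zeta+t\bar z),\qquad\chi'=i\zeta z.$$
We have $Q^0(v)=2\int_0^Tv\,\Re(\sigma'+\chi')$. Direct differentiation gives
$$\frac d{dt}\Re(\bar z\sigma')=v\Re\sigma'+\Im(v\zeta z+tz^2),\qquad\frac d{dt}\Im(\zeta z^2)=-3\Re(\zeta z^2)+\Im(2v\zeta z+tz^2).$$
Write $z=x+iy$. Since $\dot y=-x$ and $\zeta=1-it$,
$$\Re(\zeta z^2)=x^2-y^2+2txy=x^2-\frac d{dt}(ty^2).$$
Together with $v\Re\chi'=-\Im(v\zeta z)$, these identities yield
$$Q^0(v)=-6\int_0^Tx^2+2\Big(\Re(\bar z\sigma')-\Im(\zeta z^2)+3ty^2\Big)\Big|_{t=T}.\tag{3.6}$$

***Step 3.*** *Boundary terms.* One integration by parts in Duhamel's formula gives $\|z\|_{L^2}+|z(T)|+|\sigma'(T)|\lesssim N_T(v)$. The boundary term in (3.6) is therefore $O(|z(T)|N_T(v))$.

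Conversely, $\dot x=y+v$ gives $v_1(t)=x(t)+\int_0^t(t-s)x(s)\,ds$. Hence $N_T(v)\lesssim\|x\|_{L^2}+|z(T)|$. Finally,
$$|z(T)|=\Big|\int_0^Tv(t)e^{it}dt\Big|=|(L^0v)_{12}|.$$
Young's inequality now provides $\gamma,M'>0$ such that $Q^0(v)\le-2\gamma N_T(v)^2+M'|L^0v|^2$. We conclude with (3.4) and (3.5). ∎

### 3.3 Construction of the trap

*Proof of Theorem 1.3.* Fix $\varepsilon$ as in Proposition 3.3. Set $u=\varepsilon g_\varepsilon$ and $\mu=4\mu_\varepsilon/(\gamma\varepsilon)$. Then $\langle\mu,Lv\rangle=0$ and, for some $M'$,
$$\tfrac12Q_\mu(v)\le-2N_T(v)^2+M'|Lv|^2.$$
By Proposition 6.1,
$$\langle\mu,\xi(v)\rangle=\tfrac12Q_\mu(v)+O\big(\|v_1\|_{L^\infty}N_T(v)^2\big),\qquad|Lv|^2\le2|\xi(v)|^2+O\big(N_T(v)^4\big).$$
Since $N_T(v)\lesssim\|v_1\|_{L^\infty}$, the errors are absorbed when $\|v_1\|_{L^\infty}$ is small. ∎

*Proof of Theorem 1.2, item 1.* For $X,\xi\in\mathfrak g$, consider the smooth function
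$$f(X,\xi)=n^{-2}|\operatorname{tr}(e^{-X}e^\xi)|^2=1-\tfrac1n|\xi-X|^2+O(|X|^3+|\xi|^3).$$
The map $X\mapsto\nabla_\xi f(X,0)$ is a local diffeomorphism at $0$. Take $u$, $\mu$, $M$ from Theorem 1.3, with $\mu\ne0$ as constructed above. For small $\kappa>0$, there is a small $X$ with $\nabla_\xi f(X,0)=\kappa\mu$. This gradient is nonzero, so $f(X,0)<1$.

Near the origin, the Hessian of $f$ in $\xi$ is at most $-\frac1n\mathrm{Id}$. Let $W=E_T(u)e^X$ and assume $\kappa M\le\frac1{2n}$. For $\|v_1\|_{L^\infty}$ small, (1.5) gives
$$F_W(E_T(u+v))=f(X,\xi(v))\le f(X,0)+\kappa\langle\mu,\xi(v)\rangle-\tfrac1{2n}|\xi(v)|^2\le f(X,0)-\kappa N_T(v)^2.$$
Since $\|v_1\|_{L^\infty}\le\|v\|_{L^1}$, the control $u$ is a strict local maximizer in every $L^p$, with value less than $1$. For large $T$, the value $1$ is attained, by Lemma 3.1 and [11]. ∎

## 4 Proof of the positive result

Set $C_0=C$ and $C_{k+1}=[C_k,B]$.

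**Definition 4.1.** A pair $(A,B)\in\mathfrak g^2$ is *good* if

(i) the matrices $C_0,\dots,C_{n^2-n-1}$ are linearly independent;

(ii) it has no degenerate arc.

The $C_k$ lie in the range of $[B,\cdot\,]$, whose dimension is at most $n^2-n$. So (i) implies that $B$ has simple spectrum and that, in an eigenbasis of $B$, the $C_k$ span the space $\mathfrak p\subset\mathfrak g$ of matrices with zero diagonal. It follows that no off-diagonal entry of $A$ vanishes in this basis. Since $\mathfrak p+[\mathfrak p,\mathfrak p]=\mathfrak g$, condition (i) implies controllability.

### 4.1 A lower bound uniform in the control

**Proposition 4.2.** *Let $(A,B)$ be good. There exist $\delta>0$ and a neighborhood of $(A,B)$ such that, for every system in this neighborhood and every singular pair $(u,\mu)$ on $[0,1]$ with $u\in L^1$ and $|\mu|=1$, one has $\Delta_{[0,1]}(u,\mu)\ge\delta$.*

*Proof.* Otherwise, there are systems $(A_j,B_j)\to(A,B)$ and singular pairs $(u_j,\mu_j)$ with $|\mu_j|=1$ and $\Delta_{[0,1]}(u_j,\mu_j)\to0$. We extract subsequences without further mention. Let $\theta_j(t)=\int_0^tu_j$ and write $U_j=e^{\theta_jB_j}\tilde U_j$. Then
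$$\frac d{dt}\tilde U_j=e^{-\theta_jB_j}A_je^{\theta_jB_j}\,\tilde U_j,\tag{4.1}$$
so the $\tilde U_j$ are uniformly Lipschitz.

***Step 1.*** *The sequence $(\theta_j)$ is equicontinuous.* If not, there are $\eta>0$ and $t_j<t_j'$ with $t_j'-t_j\to0$ and $|\theta_j(t_j')-\theta_j(t_j)|\ge\eta$. We treat positive increments, the other case being identical. We may assume that $U_j(t_j)\mu_jU_j(t_j)^{-1}\to p$, with $|p|=1$.

For $\vartheta\in[0,\eta]$, choose $t_j''\in[t_j,t_j']$ such that $\theta_j(t_j'')-\theta_j(t_j)=\vartheta$. By (4.1), $U_j(t_j'')U_j(t_j)^{-1}\to e^{\vartheta B}$. Set $C(\vartheta)=e^{-\vartheta B}Ce^{\vartheta B}$. We pass to the limit in $\langle\mu_j,c_j\rangle=0$ and in the bound on $\omega_{\mu_j}(c_j(t),c_j(s))$, and obtain
$$\langle p,C(\vartheta)\rangle=\langle p,[C(\vartheta),C(\vartheta')]\rangle=0\qquad(\vartheta,\vartheta'\in[0,\eta]).$$
By (i), the $C(\vartheta)$ span $\mathfrak p$. Thus $p=0$, a contradiction.

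***Step 2.*** *Passage to the limit.* We may now assume that $\theta_j\to\theta$ uniformly and $\mu_j\to\mu$. By (4.1), $\tilde U_j$ converges uniformly to a $C^1$ solution $\tilde U$ of the limiting equation. Let $U=e^{\theta B}\tilde U$ and define $b,c$ by (1.7). Then
$$\langle\mu,b(t)\rangle=\langle\mu,c(t)\rangle=\omega_\mu(b(t),b(s))=0\qquad(s,t\in[0,1]).\tag{4.2}$$
Set $p=U\mu U^{-1}$, $\tilde p=\tilde U\mu\tilde U^{-1}$ and $\phi_k(t)=\langle p(t),C_k\rangle$. By (4.2), $\phi_0=0$.

Suppose that all the $\phi_k$ vanish identically. Then $p(t)$ is diagonal in the eigenbasis of $B$, so $p=\tilde p$ is $C^1$. Its derivative $[e^{-\theta B}Ae^{\theta B},p]$ is diagonal and has zero diagonal, so it vanishes. As no off-diagonal entry of $A$ is zero, $p$ is scalar, hence zero. This is impossible.

***Step 3.*** *The limit contains an analytic arc.* By Step 2, there are $k$ and $t_0\in(0,1)$ with $\phi_k\equiv0$ and $\phi_{k+1}(t_0)\ne0$. The $C^1$ function
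$$(t,\vartheta)\mapsto\langle\tilde p(t),e^{-\vartheta B}C_ke^{\vartheta B}\rangle$$
vanishes on the graph of the continuous function $\theta$. Its $\vartheta$-derivative there is $\phi_{k+1}$. By the implicit function theorem, $\theta$ is $C^1$ near $t_0$.

With $u=\dot\theta$, we have $\dot U=(A+uB)U$ and $\dot p=[A+uB,p]$ near $t_0$. The relation $\dot\phi_k=0$ reads
$$u=-\frac{\langle p,[C_k,A]\rangle}{\langle p,C_{k+1}\rangle}.$$
Thus $p$ solves an analytic differential equation, and $u$ is analytic near $t_0$. By (4.2), this is a degenerate arc, contradicting (ii). ∎

### 4.2 Nonlinear control and cost estimate

*Proof of Theorem 1.4.* ***Step 1.*** *Choice of $\mathcal O$ and $T_*$.* By Proposition 5.1, almost every pair in $\mathcal H^2$ is good. For each good pair, take a bounded open neighborhood in $\mathcal H^2$ on which (i) and the conclusion of Proposition 4.2 hold. Let $\mathcal O$ be the union of these neighborhoods.

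Fix a system in one of them, with its constant $\delta$. Let $(u,\mu)$ be singular on $[0,T]$ with $|\mu|=1$. Restarting the system at time $k-1$ conjugates $\mu$, $b$ and $c$ by the same unitary matrix. Hence $\Delta_{[k-1,k]}(u,\mu)\ge\delta$ for every integer $1\le k\le T$. We take $T_*$ from Proposition 2.4, with $r=2d$.

***Step 2.*** *A regular zero of the quadratic term.* Let $T\ge T_*$ and $u\in L^1(0,T)$. Set
$$\mathfrak m=\operatorname{span}\{b(t):t\in[0,T]\}=L\big(C_c^\infty(0,T)\big).$$
Each unit vector $\mu\in\mathfrak m^\perp$ makes $(u,\mu)$ singular. So $Q_\mu$ is negative definite on a $2d$-dimensional subspace of $C_c^\infty(0,T)$, and the same subspace works for nearby $\mu$. By compactness, finitely many such subspaces suffice.

Let $\mathcal V\subset C_c^\infty(0,T)$ be a finite-dimensional space containing them, with $L\mathcal V=\mathfrak m$. Let $\mathcal K=\mathcal V\cap\ker L$. For each nonzero $\mu\in\mathfrak m^\perp$, the form $Q_\mu$ is negative definite on a subspace of $\mathcal K$ of dimension at least $d$.

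Let $\Pi$ be the orthogonal projection onto $\mathfrak m^\perp$. By Lemma A.2, the map $\Pi\mathbf Q:\mathcal K\to\mathfrak m^\perp$ vanishes and is a submersion at some $v_0$. If $\mathfrak m=\mathfrak g$, we simply take $v_0=0$. Choose $w_0\in\mathcal V$ with $Lw_0=-\frac12\mathbf Q(v_0)$.

***Step 3.*** *Rescaling.* By (1.9), the map
$$\Phi_\varepsilon(v,w)=\varepsilon^{-2}\xi(\varepsilon v+\varepsilon^2w),\qquad(v,w)\in\mathcal K\times\mathcal V,$$
extends smoothly to $\varepsilon=0$, with $\Phi_0(v,w)=\frac12\mathbf Q(v)+Lw$. At $(v_0,w_0)$, the map $\Phi_0$ vanishes and is a submersion onto $\mathfrak g$.

By the implicit function theorem, there are $\eta,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, the image under $\Phi_\varepsilon$ of the unit ball around $(v_0,w_0)$ contains the closed ball of radius $\eta$ around $0$. Given a small nonzero $\xi^*\in\mathfrak g$, take $\varepsilon=(|\xi^*|/\eta)^{1/2}$. This yields $v\in\mathcal V$ with $\xi(v)=\xi^*$ and $\|v\|_{L^\infty}\le M|\xi^*|^{1/2}$, which proves (1.6). ∎

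*Proof of Theorem 1.2, item 2.* Let $u$ be a local maximizer of $F\circ E_T$, with $F$ as in (1.2) and $T\ge T_*$. By (1.6), $E_T(u)$ is a local maximizer of $F$ on $G$. By Lemma A.1, it is a global one. ∎

**Remark 4.3.** Suppose that $u$ is critical for $F\circ E_T$ while $E_T(u)$ is not critical for $F$. The gradient of $F$ then defines a singular pair $(u,\mu)$, and the Hessian of $F\circ E_T$ equals $Q_\mu$ on $\ker L$. In the setting of Theorem 1.4, every such critical point therefore has an indefinite Hessian.

## 5 Generic systems have no degenerate arc

Let $\mathfrak s=\mathfrak{sl}_n(\mathbb C)$, and let $\mathcal H_{\mathbb C}\subset\mathfrak s$ be the complex span of $\mathcal H$. As coordinates on $\mathcal H_{\mathbb C}$, we use the matrix entries other than the $(n,n)$ one, keeping only $j\le k$ in the symmetric case. A pair in $\mathcal H_{\mathbb C}^2$ is *transcendental* if its coordinates are algebraically independent over $\mathbb Q$.

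Such pairs are dense in $\mathcal H_{\mathbb C}^2$. They also have full measure in the real form $(i\mathcal H)^2$, on which each nonzero polynomial vanishes only on a null set.

**Proposition 5.1.** *Every transcendental pair $(A,B)\in(i\mathcal H)^2$ is good.*

To prove it, we turn a degenerate arc into an algebraic variety, move this variety by field automorphisms towards a commuting pair, and exclude the limit by a direct computation.

### 5.1 From arcs to varieties

For $1\le r\le d$, embed $\mathbb P(\mathfrak s)\times\operatorname{Gr}(r,\mathfrak s)$ in $\mathbb P^\nu=\mathbb P(\mathfrak s\otimes\Lambda^r\mathfrak s)$ by the Plücker and Segre maps. The group $SL_n(\mathbb C)$ acts linearly through conjugation. Each $X\in\mathfrak s$ thus defines a linear vector field $\hat X$ on $\mathbb C^{\nu+1}$, and a vector field on $\mathbb P^\nu$. For $A,B,C\in\mathfrak s$, set
$$\mathcal I(A,B,C)=\big\{([p],\mathfrak m):\ B,C\in\mathfrak m,\ \ p\perp\mathfrak m+[\mathfrak m,\mathfrak m]+[A,\mathfrak m]\big\},$$
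where orthogonality refers to the bilinear form $\langle\cdot,\cdot\rangle$. These conditions are algebraic, defined over $\mathbb Q$, and closed jointly in all the variables. They are unchanged if $C$ is multiplied by a nonzero scalar.

A complex submanifold $Y\subset\mathbb P^\nu$ is *$(A,B)$-tangent* if $\hat A(x)$ and $\hat B(x)$ are linearly dependent modulo $T_xY$ at every $x\in Y$. A variety is $(A,B)$-tangent if its smooth part is. Dimension zero is allowed.

**Lemma 5.2.** *If $(A,B)\in\mathfrak g^2$ has a degenerate arc, then, for some $r$, the set $\mathcal I(A,B,[B,A])$ contains an irreducible $(A,B)$-tangent projective variety.*

*Proof.* Let $\mathfrak m$ be the complex span of the $b(t)$ along the arc, and let $r=\dim\mathfrak m$. If $B=0$, take instead for $\mathfrak m$ any line in $\mathfrak s$ orthogonal to $\mu$ and $[A,\mu]$. The space $\mathfrak m$ contains $c=\dot b$, and $\mu\perp\mathfrak m+[\mathfrak m,\mathfrak m]$. By (1.8), $\omega_\mu(a(t),b(s))$ is independent of $t$. At $t=s$, it equals $-\langle\mu,c(s)\rangle=0$. Hence $\mu\perp[a(t),\mathfrak m]$.

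It follows that the analytic curve $x(t)=U(t)\cdot([\mu],\mathfrak m)$ lies in $\mathcal I(A,B,[B,A])$. Its Zariski closure $\mathcal Z$ is irreducible, because the ring of analytic functions on an interval has no zero divisors.

Let $f,g$ be homogeneous polynomials vanishing on $\mathcal Z$. Along the curve, $\hat Af+u\hat Bf=\hat Ag+u\hat Bg=0$. Hence
$$(\hat Af)(\hat Bg)-(\hat Ag)(\hat Bf)=0\tag{5.1}$$
on the curve, and thus on $\mathcal Z$. At a smooth point of $\mathcal Z$, the equations (5.1) express exactly the required dependence. ∎

### 5.2 Limits of tangent varieties

**Lemma 5.3.** *Let $(A_j,B_j,C^j)\to(A_*,B_*,C_*)$ in $\mathfrak s^3$. Let $\mathcal Z_j\subset\mathcal I(A_j,B_j,C^j)$ be irreducible $(A_j,B_j)$-tangent projective varieties of fixed dimension $k$ and degree $D$. Then $\mathcal I(A_*,B_*,C_*)$ contains a nonempty $(A_*,B_*)$-tangent complex submanifold.*

*Proof.* For $k=0$, take a limit point. Assume $k\ge1$. We again extract subsequences freely.

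***Step 1.*** *A common projection.* The Chow form of $\mathcal Z_j$ is a nonzero polynomial in $k+1$ linear forms, of degree $D$ in each. It vanishes exactly when these forms have a common zero on $\mathcal Z_j$ [9, Chapter 3]. After normalization, the Chow forms converge to a nonzero polynomial. Choose coordinates such that this limit does not vanish at $(x_0,\dots,x_k)$.

We claim that there is $M$ such that, for large $j$,
$$|x|\le M\max_{l\le k}|x_l|\quad\text{on the cone over }\mathcal Z_j.\tag{5.2}$$
Otherwise, there are unit vectors $y_j$ in these cones with $x_l(y_j)\to0$ for all $l\le k$. The forms $x_l-x_l(y_j)\,y_j^*$ vanish at $y_j$ and converge to $x_l$. The limiting Chow form would then vanish at $(x_0,\dots,x_k)$.

***Step 2.*** *Convergence of a sheet.* By (5.2), the projection $\mathcal Z_j\to\mathbb P^k$ onto the first $k+1$ coordinates is finite, of degree $D$. A general linear form is a primitive element for this extension. The discriminant of its minimal polynomial is a nonzero homogeneous polynomial in $x_0,\dots,x_k$, of degree $D(D-1)$. Outside the zeros of this discriminant, $\mathcal Z_j$ is smooth and the projection is an unramified holomorphic covering. This is the local parametrization theorem [7, Chapter II, §4].

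After normalization, the discriminants converge to a nonzero polynomial. Choose a closed ball in the chart $x_0=1$ on which this limit has no zero. For large $j$, a sheet of $\mathcal Z_j$ over the ball is the graph of a holomorphic map. These maps are uniformly bounded by (5.2). By Montel's theorem, they converge locally uniformly, together with their derivatives. Membership in $\mathcal I$ and linear dependence modulo the tangent space both pass to the limiting graph. ∎

### 5.3 A commuting model

Let $\epsilon_1,\dots,\epsilon_n$ be the canonical basis of $\mathbb Z^n$. The *roots* are the vectors $\epsilon_j-\epsilon_k$ with $j\ne k$. Let $\mathcal D$ be the set of nonzero differences of two roots. Choose $\lambda_1,\dots,\lambda_n\in\mathbb Z^2$ with zero sum, and write $\lambda(\alpha)=\sum_j\alpha_j\lambda_j$. We require that:

- the second coordinates $\beta_j$ of the $\lambda_j$ are distinct;
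- $\lambda(\alpha)\ne0$ for $\alpha\in\mathcal D$;
- $\lambda(\alpha)$ and $\lambda(\alpha')$ are linearly independent whenever $\alpha,\alpha'\in\mathcal D$ are.

Such a choice exists, since we only exclude finitely many proper algebraic subsets. The roots lie on a sphere, so no three of them are collinear. Hence the points $\lambda_j-\lambda_k$, $j\ne k$, are distinct, and no three of them are collinear.

Let $A_*$ and $B_*$ be the diagonal matrices formed by the first and the second coordinates of the $\lambda_j$. Let $A'$ be a symmetric matrix with zero diagonal whose entries above the diagonal are distinct positive integer powers of $\pi$. Set $C_*=[B_*,A']$. The numbers
$$\kappa_{jk}=(C_*)_{jk}(C_*)_{kj}=-(\beta_j-\beta_k)^2(A'_{jk})^2$$
are nonzero, and their ratios for distinct unordered pairs $\{j,k\}$ are irrational.

**Lemma 5.4.** *For every $r$, the set $\mathcal I(A_*,B_*,C_*)$ contains no nonempty $(A_*,B_*)$-tangent complex submanifold.*

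*Proof.* Suppose that $Y$ is one.

***Step 1.*** *A plane curve.* On some open subset of $Y$, the pair $(\hat A_*,\hat B_*)$ has constant rank modulo $TY$. Locally there, a combination of $\hat A_*$ and $\hat B_*$ is tangent to $Y$, with holomorphic coefficients that have no common zero. Let $x(s)$ be an integral curve of this field, defined on a complex disc. Since $A_*$ and $B_*$ commute,
$$x(s)=\exp\big(\gamma_1(s)A_*+\gamma_2(s)B_*\big)\cdot x(0),$$
where $\gamma=(\gamma_1,\gamma_2)$ is holomorphic and $\gamma'$ does not vanish.

Write $x(0)=([\mu],\mathfrak m)$. For $y\in\mathbb C^2$, define $c(y)$ by $c(y)_{jk}=(C_*)_{jk}e^{-(\lambda_j-\lambda_k)\cdot y}$. The condition $x(s)\in\mathcal I(A_*,B_*,C_*)$ gives
$$B_*\in\mathfrak m,\qquad c(\gamma(s))\in\mathfrak m,\qquad\mu\perp\mathfrak m+[\mathfrak m,\mathfrak m]+[A_*,\mathfrak m].\tag{5.3}$$
We will show that $\mu=0$, which is a contradiction.

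***Step 2.*** *The matrix $\mu$ is diagonal.* The function $P(y)=\operatorname{tr}(\mu c(y))$ is a Laurent polynomial in $(e^{-y_1},e^{-y_2})$, with exponents among the $\lambda_j-\lambda_k$, $j\neq k$. We have $\partial_1c=[c,A_*]$ and $\partial_2c=[c,B_*]$. So, by (5.3), $P$ and its gradient vanish along $\gamma$.

Assume $P\ne0$. A reduced plane curve has finitely many singular points, so $P=P_1^2P_2$ for Laurent polynomials $P_1,P_2$, where $P_1$ is not a monomial. Choose a nonzero linear weight on the exponents whose maximum over the support of $P_1$ is attained at least twice. The part of $P_1$ of highest weight is not a monomial, so it has a zero in $(\mathbb C^*)^2$. Parts of highest weight multiply, so that of $P$ vanishes at this point together with its gradient.

But the part of $P$ of highest weight has at most two terms, because no three exponents are collinear. A monomial or a binomial has no such zero in $(\mathbb C^*)^2$. Thus $P=0$, which means that $\mu=\operatorname{diag}(\mu_j)$. If $n=2$, the relation $\mu\perp B_*$ now gives $\mu=0$. From here on, $n\ge3$.

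***Step 3.*** *The case where $\gamma$ is not contained in a line.* The relation $\mu\perp[\mathfrak m,\mathfrak m]$ gives
$$\sum_{j\ne k}\kappa_{jk}(\mu_j-\mu_k)\,e^{-(\lambda_j-\lambda_k)\cdot(\gamma(s)-\gamma(s'))}=0.\tag{5.4}$$
In this case, $(s,s')\mapsto\gamma(s)-\gamma(s')$ is a submersion at some point. All the coefficients in (5.4) therefore vanish. So $\mu$ is scalar, hence zero.

***Step 4.*** *The case of a line.* Let $e\in\mathbb C^2\setminus\{0\}$ be its direction, and set $x_j=\lambda_j\cdot e$. By (5.4), for every $x\in\mathbb C$,
$$\sum_{j\ne k,\ x_j-x_k=x}\kappa_{jk}(\mu_j-\mu_k)=0.\tag{5.5}$$
If a root $\epsilon_j-\epsilon_k$ is alone in its sum, then $\mu_j=\mu_k$. Two roots occur in the same sum exactly when their difference $\alpha\in\mathcal D$ satisfies $\lambda(\alpha)\cdot e=0$. By our choice of the $\lambda_j$, all such $\alpha$ are proportional. If there is none, $\mu$ is scalar. Otherwise, up to relabeling and scaling, there are three possibilities.

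- $\alpha=\epsilon_1-\epsilon_2-\epsilon_3+\epsilon_4$. Only the pairs $\{1,2\},\{3,4\},\{1,3\},\{2,4\}$ are involved in coincidences. Thus $\mu_1=\mu_4$, $\mu_2=\mu_3$, and $\mu_j=\mu_1$ for $j\ge5$. Then (5.5) gives $(\kappa_{12}-\kappa_{34})(\mu_1-\mu_2)=0$.
- $\alpha=\epsilon_1-2\epsilon_2+\epsilon_3$. Only $\{1,2\}$ and $\{2,3\}$ are involved. Thus $\mu_j=\mu_1$ for $j\ge3$, and (5.5) gives $(\kappa_{12}-\kappa_{23})(\mu_1-\mu_2)=0$.
- $\alpha=\epsilon_1-\epsilon_2$. Then $\mu_3=\dots=\mu_n$. From (5.5), $\mu\perp B_*$ and $\operatorname{tr}B_*=0$, we get
$$\kappa_{13}(\mu_1-\mu_3)+\kappa_{23}(\mu_2-\mu_3)=0,\qquad\beta_1(\mu_1-\mu_3)+\beta_2(\mu_2-\mu_3)=0.$$
This system is invertible, because $\kappa_{13}/\kappa_{23}$ is irrational and $(\beta_1,\beta_2)\in\mathbb Z^2\setminus\{0\}$.

In each case, $\mu$ is scalar, hence zero. ∎

### 5.4 Specialization

*Proof of Proposition 5.1.* Condition (i) is the nonvanishing of some minor, which is a polynomial with integer coefficients in the coordinates of $(A,B)$. By Vandermonde's formula, it holds when $B$ is diagonal with pairwise distinct nonzero eigenvalue differences and all off-diagonal entries of $A$ are nonzero. Such pairs exist in $\mathcal H_{\mathbb C}^2$. So (i) holds for every transcendental pair.

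Suppose that the transcendental pair $(A,B)$ has a degenerate arc, and let $\mathcal Z$ be given by Lemma 5.2. By density, there are transcendental pairs in $\mathcal H_{\mathbb C}^2$ of the form
$$A_j=A_*+j^{-1}A'+O(j^{-2}),\qquad B_j=B_*+O(j^{-2}).$$
They satisfy $j[B_j,A_j]\to C_*$.

Complete the coordinates of $(A,B)$, and those of $(A_j,B_j)$, into transcendence bases of $\mathbb C$ over $\mathbb Q$. This gives a field automorphism of $\mathbb C$ sending $(A,B)$ to $(A_j,B_j)$. Let $\mathcal Z_j$ be the image of $\mathcal Z$. It is irreducible and has the same Hilbert polynomial as $\mathcal Z$, hence the same dimension and degree.

The definition of $\mathcal I$ and the equations (5.1) are preserved by field automorphisms. So $\mathcal Z_j$ is $(A_j,B_j)$-tangent and lies in $\mathcal I(A_j,B_j,j[B_j,A_j])$. Lemma 5.3 now contradicts Lemma 5.4. ∎

## 6 Remainder estimate for the nonlinear system

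The following estimate refines (1.9). It is a finite-dimensional counterpart of the estimates obtained with an auxiliary system in [3].

**Proposition 6.1.** *Fix $(A,B)\in\mathfrak g^2$, $T>0$ and $u\in L^1(0,T)$. For $v\in L^1(0,T)$ with $\|v_1\|_{L^\infty}$ small enough, $\xi(v)$ is well defined and*
$$|Lv|\lesssim N_T(v),\qquad|\mathbf Q(v)|\lesssim N_T(v)^2,\qquad\big|\xi(v)-Lv-\tfrac12\mathbf Q(v)\big|\lesssim\|v_1\|_{L^\infty}N_T(v)^2.$$

*Proof.* Write the solution with control $u+v$ as $e^{v_1B}U\tilde R$. Then $R=e^{v_1b}\tilde R$, $\tilde R(0)=I$ and $\frac d{dt}\tilde R=\Xi\tilde R$, where
$$\Xi=U^{-1}\big(e^{-v_1B}Ae^{v_1B}-A\big)U=-v_1c+\tfrac12v_1^2[b,c]+O(|v_1|^3).$$
Since $\|\Xi\|_{L^1}\lesssim N_T(v)\lesssim\|v_1\|_{L^\infty}$, Dyson's expansion gives
$$\tilde R(T)=I+\int_0^T\Xi+\iint_{s<t}\Xi(t)\Xi(s)\,ds\,dt+O\big(N_T(v)^3\big).$$
Insert the expansion of $\Xi$, multiply by $e^{v_1(T)b(T)}$ and take the logarithm. Using $\int_0^T|v_1|^3\le\|v_1\|_{L^\infty}N_T(v)^2$, we obtain
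$$\xi(v)=\Lambda_1(v)+\Lambda_2(v)+O\big(\|v_1\|_{L^\infty}N_T(v)^2\big),$$
where $\Lambda_k$ is homogeneous of degree $k$ and $|\Lambda_k(v)|\lesssim N_T(v)^k$. Replacing $v$ by $\varepsilon v$ and comparing with (1.9) as $\varepsilon\to0$ shows that $\Lambda_1=L$ and $\Lambda_2=\frac12\mathbf Q$. ∎

## Appendix A. Two classical facts

**Lemma A.1.** *Every local maximizer on $G$ of one of the functions (1.2) is a global maximizer.*

*Proof.* By phase invariance, we may work on $U(n)$.

At a local maximizer of $F_{\rho,O}$, the first-order condition says that $U\rho U^*$ commutes with $O$. Let $\rho_j$ and $o_j$ be their eigenvalues in a common eigenbasis. A rotation by an angle $\theta$ in the plane $(j,k)$ changes the value by $-(\rho_j-\rho_k)(o_j-o_k)\sin^2\theta$. The two lists are therefore similarly ordered. So all local maximizers, including the global ones, have the same value.

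At a local maximizer of $F_W$, adjust the phase of $V=W^*U$ so that $\operatorname{tr}V\ge0$. Then $V$ is a local maximizer of $\Re\operatorname{tr}$ on $U(n)$. Varying its eigenvalues one at a time shows that $V=I$. ∎

**Lemma A.2** (Agrachev and Sachkov [1, Section 20.2]). *Let $l\ge1$ and let $\mathbf q:\mathbb R^m\to\mathbb R^l$ be a homogeneous quadratic map. Assume that, for every nonzero linear form $\lambda$ on $\mathbb R^l$, the form $\lambda\circ\mathbf q$ is negative definite on a subspace of dimension at least $l$. Then there is $v_0$ such that $\mathbf q(v_0)=0$ and $D\mathbf q(v_0)$ is onto.*
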